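\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BH}{\mathbb H}
\newcommand{\BP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bv}{\mathbf v}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
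\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\JH}{Jordan--H\"older }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Howe duality in quaternionic exceptional groups]{Howe Duality for the $\SL_3$ Dual Pairs in Quaternionic Exceptional Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Exceptional theta lifting, minimal representation, lowest $K$-type}
\subjclass[2020]{11F27, 22E46}

\begin{abstract}
We determine the theta correspondence for the dual pairs $\SL_3(\BR)\times G'$ in the quaternionic groups of type $E_6$, $E_7$ and $E_8$.
Every nonzero full theta lift from $\SL_3(\BR)$ has a unique irreducible quotient, of \JH multiplicity one. We compute this quotient and give a criterion for nonvanishing.
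In the opposite direction, Howe duality holds for non-spherical representations. It fails for almost all spherical ones, whose full theta lifts have exactly four irreducible quotients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $J_\BR$ be the Jordan algebra of $3\times3$ Hermitian matrices over the real composition division algebra of dimension $d\in\{2,4,8\}$. Let $J$ be its complexification and $J_0\subseteq J$ the traceless part. Put
\[
 \kappa:=d/2,\qquad G:=\SL_3(\BR),\qquad K:=\SO(3).
\]
The quaternionic real group $E$ attached to $J_\BR$ contains a dual pair $(G,G')$, up to a finite central kernel, where $G'$ acts on $J_\BR$ preserving the cubic norm. The table lists $G'$, a maximal compact subgroup $K'$, and the centralizer $M'$ in $K'$ of a maximal split torus.
\[
\begin{array}{c|cccc}
 d & E & G' & K' & M'\\ \hline
 2 & E_{6(2)} & \SL_3(\BC) & \SU(3) & \mathrm U(1)^2\\
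 4 & E_{7(-5)} & \SL_3(\BH) & \Sp(3) & \SU(2)^3\\
 8 & E_{8(-24)} & E_{6(-26)} & F_4 & \Spin(8)
\end{array}
\]
Gothic letters stand for complexified Lie algebras, so that
\begin{equation}\label{Eq: grading}
 \fe=\g\oplus\g'\oplus(\BC^3\otimes J)\oplus(\BC^3\otimes J)^*.
\end{equation}
Representations of $G$ and $G'$ are always $(\g,K)$-modules and $(\g',K')$-modules.

Let $\Omega$ be the Harish-Chandra module of the minimal representation of $E$, constructed by Gross and Wallach \cite{GrW}. For an irreducible representation $\pi$ of $G$, the maximal $\pi$-isotypic quotient of $\Omega$ has the form $\pi\otimes\Theta(\pi)$. The representation $\Theta(\pi)$ of $G'$ is the full theta lift of $\pi$. The lift $\Theta(\pi')$ of an irreducible representation $\pi'$ of $G'$ is defined in the same way.

For classical real dual pairs, Howe \cite{Howe} proved that every nonzero full theta lift has finite length and a unique irreducible quotient. Geng and Wu \cite{GeW} showed that this quotient has \JH multiplicity one. It is a basic problem to decide how much of this remains true in exceptional groups.

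The pairs \eqref{Eq: grading} have so far been studied in split groups. Over a $p$-adic field, Baki\'c, Gan and Savin \cite{BGS} proved Howe duality for lifts of generic unitary representations of $\SL_3$. The split real pairs were settled recently in \cite{Split}; there the correspondence is one-to-one apart from exceptional fibres in type $E_8$. In quaternionic groups, correspondences are known for other pairs, such as those with a member of type $G_2$ \cite{HPS,BLS}. To our knowledge the pairs in the table, for which $\Omega$ is not spherical and both members have real rank two, have remained open. We determine the correspondence for them. The answer differs from the split one, both in which representations occur and in the size of the fibres.

Write $\sigma_l$ for the $K$-type of dimension $2l+1$, and $m_l(\pi)$ for its multiplicity in $\pi$. The lowest $K$-type of $\pi$ is the $\sigma_l$ occurring with least $l$. We begin with lifts from $G$.

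\begin{thm}\label{Thm: forward}
Let $\pi$ be an irreducible representation of $G$ with lowest $K$-type $\sigma_l$.
\begin{enumerate}
\item If $\kappa=1$ or $l>\kappa$, then $\Theta(\pi)\neq0$. In the remaining cases, $\Theta(\pi)\ne0$ if and only if $m_\kappa(\pi)>m_{\kappa-2}(\pi)$.
\item If $\Theta(\pi)\ne0$, then it has finite length and a unique irreducible quotient $\theta(\pi)$, and $[\Theta(\pi):\theta(\pi)]=1$.
\end{enumerate}
\end{thm}

To describe $\theta(\pi)$, let $\fa$ be the space of traceless diagonal complex $3\times3$ matrices. Infinitesimal characters of $G$ are points of $\fa/S_3$. For $l\geq2$, the irreducible representations of $G$ with lowest $K$-type $\sigma_l$ form a family $\pi(l,\nu)$, $\nu\in\BC$. For $k\ge0$ and $\mu\in\fa$, let $\pi'(k,\mu)$ be the Langlands constituent of the principal series of $G'$ with $M'$-type $\delta_k$ and continuous parameter $\mu$. Both families are defined precisely in Section~\ref{Sec: prelim}. The $\pi'(0,\mu)$ are the irreducible spherical representations.

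\begin{thm}\label{Thm: explicit}
Let $\pi$ and $l$ be as above, and suppose that $\Theta(\pi)\neq0$.
\begin{enumerate}
\item If $l\le\kappa$, then $\theta(\pi)=\pi'(0,\lambda)$, where $\lambda$ is the infinitesimal character of $\pi$.
\item If $l>\kappa$ and $\pi=\pi(l,\nu)$, then
\[
 \theta(\pi)=\pi'\bigl(l-\kappa,\ (\nu+\tfrac{\kappa-1}2,\ \nu-\tfrac{\kappa-1}2,\ -2\nu)\bigr).
\]
\end{enumerate}
\end{thm}

In the first case $\theta(\pi)$ depends only on the infinitesimal character, so $\theta$ is far from injective. The next theorem describes its image and its fibres.

\begin{thm}\label{Thm: reverse}
Let $\pi'$ be an irreducible representation of $G'$. Then $\Theta(\pi')$ has finite length, and its maximal semisimple quotient is the multiplicity free sum of the $\pi$ with $\theta(\pi)=\pi'$.
\begin{enumerate}
\item $\Theta(\pi')\ne0$ if and only if $\pi'$ is spherical, or $\pi'\simeq\pi'(k,\mu)$ with $k\geq1$ and $\mu_1-\mu_2=\kappa-1$.
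\item If $\pi'$ is not spherical and $\Theta(\pi')\neq0$, then $\Theta(\pi')$ has a unique irreducible quotient, of \JH multiplicity one.
\item If $\pi'=\pi'(0,\lambda)$, and no $\lambda_i-\lambda_j$ with $i\ne j$ is an integer of absolute value less than $\kappa$, then $\Theta(\pi')$ has exactly four irreducible quotients.
\end{enumerate}
\end{thm}

Thus Howe duality from $G'$ to $G$ fails on a Zariski open set of spherical parameters, which includes almost all tempered ones. Unitarity, on the other hand, is preserved in the direction of Theorem~\ref{Thm: forward}.

\begin{cor}\label{Cor: unitary}
If $\pi$ is unitary and $\Theta(\pi)\ne0$, then $\theta(\pi)$ is unitary.
\end{cor}

The proofs follow compact types in both directions. Generators of $\Omega$ over $\g'$ are read off from a quotient of $\gr\Omega$, and the $K'$-types that appear there are lifted back to $\g$. This is Howe's method of joint harmonics, in the form that Savin \cite{Savin} developed for split exceptional groups and that is also used in \cite{Split}. In \cite{Savin} the reverse lifts are projective. Here they usually are not: they are quantizations of Schwarzenberger bundles on $\BP^4$. Their relations account for the vanishing in Theorem~\ref{Thm: forward}, and the rank of these bundles is the number four in Theorem~\ref{Thm: reverse}. The comparison of multiplicity spaces in the proof of Theorem~\ref{Thm: reverse}(2) is the argument of \cite[Lemma 3.2]{GeW}.

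Section~\ref{Sec: prelim} collects what we need about $G$, $G'$ and $\Omega$. Section~\ref{Sec: types} computes the lifts of compact types, and Section~\ref{Sec: proofs} contains the proofs of the main results. Section~\ref{Sec: four} counts the lifts of spherical representations and works out the trivial representation of $E_{6(-26)}$.

\section{Preliminaries}\label{Sec: prelim}

We write $\g=\fk\oplus\fp$ and $\g'=\fk'\oplus\fp'$ for the Cartan decompositions, $S^n:=\Sym^n\BC^2$, and $V_\sigma$ for the $\sigma$-isotypic part of $V$. Thus $\sigma_l=S^{2l}$, and $S^n=0$ for $n<0$. The invariant form on $\fe$ is normalized so that roots have squared length $2$, and is used to identify Cartan subalgebras with their duals.

We use the following standard fact repeatedly. A module generated by the isotypic part of a compact type of finite multiplicity has finite length. If the multiplicity is one, then the module has a unique irreducible quotient. That quotient contains the given type, and hence has \JH multiplicity one.

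\subsection{Representations of $G$}
For $l\ge2$, let $I(l,\nu)$ be induced from the relative discrete series of $\GL_2(\BR)$ of lowest weight $l$, twisted so that the infinitesimal character of $I(l,\nu)$ is
\[
 (\nu+\tfrac{l-1}2,\ \nu-\tfrac{l-1}2,\ -2\nu).
\]
Its lowest $K$-type is $\sigma_l$, and $m_j(I(l,\nu))=\lfloor (j-l)/2\rfloor+1$ for $j\geq l$. Let $\pi(l,\nu)$ be the constituent containing $\sigma_l$.

For each $\lambda\in\fa$ there are four principal series with continuous parameter $\lambda$. The multiplicities $(m_0,m_1,m_2,m_4)$ are $(1,0,2,3)$ for the spherical one and $(0,1,1,2)$ for the other three. The Langlands classification takes the following form \cite{Vogan}.

\begin{lem}\label{Lem: Langlands}
Let $\pi$ be irreducible with lowest $K$-type $\sigma_l$. Then $m_l(\pi)=1$, and $\pi$ is the unique irreducible submodule of a module $I_\pi$ with lowest $K$-type $\sigma_l$. If $l\le1$, then $I_\pi$ is a principal series. If $l\ge2$, then $\pi=\pi(l,\nu)$ for some $\nu$, and $I_\pi$ has the same composition factors as $I(l,\nu)$. If $\pi$ is finite-dimensional, then $l\le1$.
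\end{lem}

For a representation $Y$ of finite length, put
\[
 \chi(Y):=\begin{cases} m_1(Y)+m_0(Y),&\kappa=1,\\ m_\kappa(Y)-m_{\kappa-2}(Y),&\kappa=2,4.\end{cases}
\]
The multiplicities above give
\begin{equation}\label{Eq: chi}
 \chi(Y)=1\quad\text{if $Y$ is a principal series, or $Y=I(l,\nu)$ with $l\le\kappa$.}
\end{equation}

\subsection{Representations of $G'$}
For $a\in\fa$, let $\iota a\in\g'$ act on $J$ by $X\mapsto aX+Xa$. It has eigenvalue $2a_i$ on the diagonal idempotent $f_i$, and $a_i+a_j$ on the $d$-dimensional off-diagonal space $J_{ij}$. The space $\iota\fa$ is a Cartan subspace of $\fp'$, with little Weyl group $S_3$, and $|\iota a|^2=2\tr a^2$.

Fix a Cartan subalgebra $\ft'$ of $\fm'$, which is also one of $\fk'$, and let $\rho'$ be the half sum of the positive roots of $\fm'$. Write the weights of $\ft'$ on $J_{12}$ as $\pm\varepsilon_1,\dots,\pm\varepsilon_\kappa$, with $\varepsilon_1$ highest. They have length one. Let $\delta_k$ be the $M'$-type of highest weight $k\varepsilon_1$, and let $\tau_k$ be the $k$-th Cartan power of the $K'$-type $J_0$.

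The weight $k\varepsilon_1$ is extremal in $\tau_k$, so $\delta_k$ occurs once in $\tau_k$. Hence $\tau_k$ occurs once in the normalized principal series $\Ind(\delta_k\otimes\iota\mu)$. We define $\pi'(k,\mu)$ to be the constituent containing $\tau_k$. The infinitesimal character of $\pi'(0,\lambda)$ is
\[
 \Lambda(\lambda):=\iota\lambda+\rho'.
\]

The cone of highest weight vectors in $J_0$ is
\[
 \CC=\{\eta\in J_0\mid \eta^\#=0\},\qquad \BC[\CC]=\bigoplus_{k\geq0}\tau_k,
\]
where $\#$ is the quadratic adjoint. By Kostant's theorem its ideal is generated by quadrics. Since $\Sym^2J_0=\tau_2\oplus J_0\oplus\BC$, we obtain
\begin{equation}\label{Eq: Kostant}
 \Sym^kJ_0=\tau_k\oplus(J_0\oplus\BC)\cdot\Sym^{k-2}J_0.
\end{equation}

\subsection{The minimal representation}
We recall some facts from \cite{GrW,HPS}. A maximal compact subgroup of $E$ is locally $\SU(2)\times L$, and the noncompact part of $\fe$ is $\BC^2\otimes W$, where $W=\BC\oplus J\oplus J\oplus\BC$ is the Freudenthal space. The cone of highest weight vectors in $W$ is the closure of
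\begin{equation}\label{Eq: cell}
 \{t\,(1,X,X^\#,N(X))\mid t\in\BC^\times,\ X\in J\},
\end{equation}
where $N$ is the norm. Its coordinate ring $B=\bigoplus_nB_n$ has $B_n$ equal to the $n$-th Cartan power of $W$. The module $\Omega$ is irreducible, its annihilator is the Joseph ideal $\CJ$, and its compact types are
\[
 \Omega=\bigoplus_{n\geq0}S^{d+n}\otimes B_n.
\]

Filter $\Omega$ by $n$. The space $\BC^2\otimes W$ maps the $n$-th summand to its two neighbours. The raising part is a multiple of the Cartan product, and the multiple is nonzero by irreducibility. So, with $s$ a variable in $\BC^2$,
\[
 \CM:=\gr\Omega\simeq\{f\in\BC[s]\otimes B\mid \deg_sf=\deg_Bf+d\},
\]
and $\BC^2\otimes W$ acts by multiplication.

The centralizer of $K'$ in $L$ is locally $\SU(2)$, and $W=S^3\oplus(\BC^2\otimes J_0)$ under the product of the two. Accordingly $B$ is generated by the coefficients of a binary cubic $c$ and of a $J_0$-valued linear form $\bv$. On \eqref{Eq: cell}, up to nonzero constants,
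\begin{equation}\label{Eq: c and v}
 (c_0,c_1,c_2,c_3)=t\,(1,\tr X,\tr X^\#,N(X)),\qquad \bv=t\,(X_0,(X^\#)_0),
\end{equation}
where the subscript $0$ on an element of $J$ means its traceless part.

By \eqref{Eq: grading}, the noncompact part of $\fe$ is the multiplicity free $K\times K'$-module
\[
 \sigma_2\oplus J_0\oplus\bigl(\sigma_1\otimes(\BC\oplus J_0)\bigr),
\]
whose first two summands are $\fp$ and $\fp'$. Comparing with $\BC^2\otimes W$, we see that $\fk$ embeds diagonally in the two copies of $\mathfrak{sl}_2$. Let $\langle\,,\rangle$ be the symplectic form on $\BC^2$, which we use to identify $\BC^2$ with its dual. Then
\begin{itemize}
\item $\fp$ acts on $\CM$ by the coefficients of the binary quartic $y:=s\cdot c$;
\item $\fp'$ acts on $\CM$ by the components of $z:=\langle s,\bv\rangle\in J_0$.
\end{itemize}

\subsection{Infinitesimal characters}
Correspondences of infinitesimal characters for exceptional pairs go back to \cite{HPS,Li}. We include a proof of the one we need, in our normalization. It uses two known properties of the Joseph ideal.
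\begin{itemize}
\item $\gr(U(\fe)/\CJ)$ is the coordinate ring of the closure of the minimal nilpotent orbit $\CO_{\min}$, which has dimension $6d+10$; see \cite{GS}.
\item In Bourbaki's numbering, $\CJ$ annihilates the simple module of highest weight $-3\varpi_1$, $-3\varpi_1$, $-5\varpi_8$ in type $E_6$, $E_7$, $E_8$ respectively; see \cite{Joseph,AM}.
\end{itemize}
We regard central elements as polynomials by the Harish-Chandra isomorphism. In particular $Z(\g)=\BC[p_2,p_3]$, where $p_n(\lambda)=\sum_i\lambda_i^n$.

\begin{lem}\label{Lem: inf char}
Every $u\in Z(\g')$ acts on $\Omega$ as the element $\lambda\mapsto u(\Lambda(\lambda))$ of $Z(\g)$.
\end{lem}

\begin{proof}
Put $\ft=\fa\oplus\iota\fa\oplus\ft'$. The root vectors $e_i\otimes f_i\in\BC^3\otimes J$ and their opposites generate a subalgebra $\fs\simeq\mathfrak{sl}_3$, with Cartan subalgebra $\{(a,\iota a)\}$.

We first show that $u$ is congruent modulo $\CJ$ to an element of $Z(\g)$. Let $x\in\fs$ be a nilpotent matrix of rank one with diagonal part $(a,\iota a)$, where $a$ is regular. Its diagonal entries are multiples of the differences $a_i-a_j$, so all its entries are nonzero. The centralizer of $x$ in $\g\oplus\g'$ centralizes $(a,\iota a)$ and the $e_i\otimes f_i$. It is therefore $\fm'\oplus\{(2b,-\iota b)\mid b\in\fa\}$.

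Since $\dim\g'=\dim\fm'+2+6d$, the orbit of $x$ under $G_\BC\times G'_\BC$ has dimension $6d+8$. As $a$ varies, these orbits fill a dense subset of $\CO_{\min}$. An invariant polynomial, restricted to the rank one matrices in $\fs$, is invariant under the diagonal torus, so it is a polynomial in $a$. It is symmetric, because $G\times G'$ contains the simultaneous permutations of the $e_i$ and the $f_i$, up to signs. So the invariants on $\overline{\CO}_{\min}$ come from $\g$. By induction on the filtration, $u\equiv\varphi(u)$ modulo $\CJ$ for some $\varphi(u)\in Z(\g)$.

It remains to compute $\varphi$. The centralizer in $\fe$ of $\{(2b,-\iota b)\}$ is the Levi subalgebra $\fl=\ft+\fs+\fm'$, of type $A_2$, $A_2+3A_1$ or $A_2+D_4$. In each case the type determines $\fl$ up to conjugacy. We may thus choose positive roots so that $\fl$ is standard, with simple roots indexed by
\[
 \{1,3\},\qquad\{1,3,2,5,7\},\qquad\{7,8,2,3,4,5\}.
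\]
Let $\fu$ be the corresponding nilradical, and $V$ the highest weight module recalled above. On $V^{\fu}$ the algebra $[\fm',\fm']$ acts trivially, and $\fs$ acts by a simple scalar generalized Verma module. Hence the weights of $V^\fu$ are Zariski dense in a coset of $\{(a,\iota a)\}$.

Every weight vector of $V^\fu$ is a highest weight vector for $\g\oplus\g'$. It follows that
\[
 \varphi(u)(\lambda)=u(\iota\lambda+\rho'+\gamma)\qquad(\lambda\in\fa),
\]
for a constant $\gamma$ in the center of $\iota\fa\oplus\fm'$. The left side is $S_3$-invariant. Taking for $u$ the Casimir element of each simple ideal of $\g'$ gives $\gamma=0$.
\end{proof}

\section{Lifts of compact types}\label{Sec: types}

In this section we find presentations of the $(\g,K)$-modules
\[
 \CN_k:=\Hom_{K'}(\tau_k,\Omega),
\]
and generators of the $\g'$-modules $\Omega_{\sigma_l}$. The former control multiplicities, since
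\begin{equation}\label{Eq: reciprocity}
 \Hom_{K'}(\Theta(\pi),\tau_k)\simeq\Hom_{\g,K}(\CN_k,\pi).
\end{equation}

\subsection{Covariants}
For $\eta\in\CC$, let $v:=(\bv,\eta)\in\BC^2$. The next lemma is a ring-theoretic form of branching rules used in \cite{HPS}.

\begin{lem}\label{Lem: covariants}
The algebra
\[
 \bigoplus_{k\ge0}\Hom_{K'}(\tau_k,B)=(B\otimes\BC[\CC])^{K'}
\]
is the polynomial ring $\BC[c,v]$ in six variables. The $k$-th summand is its part of degree $k$ in $v$.
\end{lem}

\begin{proof}
The invariants of $K'$ on $J\times\CC$ are restrictions of invariants on $J\times J_0$. We claim that they are generated by
\[
 \tr X,\quad\tr X^\#,\quad N(X),\quad(X,\eta),\quad(X^\#,\eta).
\]
For $d=2,4$, the invariants of a pair of matrices are generated by traces of words \cite{Procesi}. Such traces reduce to the listed ones by the Cayley--Hamilton identity and the relation $\eta Y\eta=(\eta,Y)\eta$ for $Y\in J$. For $d=8$, the invariants of two elements of $J_0$ are generated by the polarizations of the quadratic and cubic invariants and one invariant of bidegree $(2,2)$ \cite{Schwarz}. On $J_0\times\CC$ the last is a multiple of $(X,\eta)^2$, because $\tau_2$ occurs once in $\Sym^2J_0$. This proves the claim.

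The five generators are algebraically independent. Indeed, we may take $X$ diagonal with distinct entries, and the diagonal of $\eta\in\CC$ is an arbitrary vector of trace zero. By \eqref{Eq: cell} and \eqref{Eq: c and v}, the coefficients of $c$ and $v$ are algebraically independent, and every invariant lies in $\BC[c,v][c_0^{-1}]$. Applying the Weyl element of $\SL_2$, it also lies in $\BC[c,v][c_3^{-1}]$. The intersection of these two rings is $\BC[c,v]$.
\end{proof}

\subsection{Lifts of $K'$-types}

\begin{prop}\label{Prop: reverse types}
\begin{enumerate}
\item For $k\ge1$, the module $\CN_k$ is generated by a $K$-submodule $P_k\simeq\sigma_\kappa\oplus\sigma_{\kappa+1}\oplus\dots\oplus\sigma_{\kappa+k}$. The kernel of $U(\g)\otimes_{U(\fk)}P_k\to\CN_k$ is generated by $K$-types $\sigma_j$ with $j\le\kappa+k-2$.
\item If $\kappa=1$, then $\CN_0\simeq U(\g)\otimes_{U(\fk)}(\sigma_1\oplus\sigma_0)$.
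\item If $\kappa=2,4$, then $\CN_0$ is the quotient of $U(\g)\otimes_{U(\fk)}\sigma_\kappa$ by the submodule generated by $\sigma_{\kappa-2}\subseteq\fp\otimes\sigma_\kappa$.
\item Every nonzero element of $Z(\g)$ acts injectively on $\CN_0$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{Lem: covariants}, $\gr\CN_k\simeq\CE_{d+k}\otimes S^k$ as a module over $\Sym\fp=\BC[y]$, where
\[
 \CE_e:=\bigoplus_{j\ge0}S^{e+j}\otimes\Sym^j(S^3)\subseteq\BC[s,c].
\]
The map $(s,c)\mapsto(s,s\cdot c)$ identifies $\BP^1\times\BP^3$ with the divisor in $\BP^1\times\BP^4$ consisting of a quartic and one of its linear factors. This divisor has bidegree $(4,1)$, and the $j$-th summand of $\CE_e$ is the space of sections of $\CO(e,j)$ on it. For $e\ge0$, the cohomology sequence gives the equivariant exact sequence
\[
 0\to\BC[y](-1)\otimes S^{e-4}\to\BC[y]\otimes S^e\to\CE_e\to\BC[y](-1)\otimes H^1(\BP^1,\CO(e-4))\to0.
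\]
For $e\geq3$ the last term vanishes, and we have the usual presentation of a Schwarzenberger bundle. For $e=2$ the sequence shows that $\CE_2$ is free on $S^2\oplus S^0$.

Thus, when $d+k\geq3$, the module $\gr\CN_k$ has generators $S^{d+k}\otimes S^k$ and linear relations $S^{d+k-4}\otimes S^k$. Generators and relations lift $K$-equivariantly to $\CN_k$, by induction on the filtration. This proves (1) and (2). It also proves (3), because $\sigma_{\kappa-2}$ occurs only once in $(\BC\oplus\fp)\otimes\sigma_\kappa$.

For (4), the symbol of a nonzero element of $Z(\g)$ is a nonzero polynomial in $y$. It is nonzero in the domain $\BC[s,c]$, since every quartic factors.
\end{proof}

For $k\ge1$, let $\CH_k\simeq\sigma_{\kappa+k}\otimes\tau_k$ be the subspace of $S^{d+k}\otimes B_k\subseteq\Omega$ given by the top summand of $P_k$. These spaces play the role of Howe's joint harmonics.

\subsection{Lifts of $K$-types}

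\begin{prop}\label{Prop: forward types}
The $\g'$-module $\Omega_{\sigma_l}$ is generated by its $K'$-fixed vectors, its $\tau_j$-isotypic parts for $1\le j<l-\kappa$, and, if $l>\kappa$, the space $\CH_{l-\kappa}$.
\end{prop}

\begin{proof}
Since $\fp'$ commutes with $K$, induction on the filtration reduces the proposition to two statements about $\overline\CM:=\CM/\fp'\CM$.
\begin{enumerate}
\item[(a)] Every $K'$-type of $\overline\CM$ is one of the $\tau_k$.
\item[(b)] For $k\ge1$, the space $\overline\CM_{\tau_k}$ contains no $\sigma_l$ with $l<\kappa+k$, and its $\sigma_{\kappa+k}$-isotypic part is the image of $\CH_k$.
\end{enumerate}
Let $I$ be the ideal of $\BC[s]\otimes B$ generated by the components of $z$. Then $\fp'\CM=I\cap\CM$.

\emph{Proof of} (a). Let $\mathfrak b\subseteq B$ be the ideal generated by the components of $\bv_1\wedge\bv_2\in\Lambda^2J_0$, where $\bv_1,\bv_2$ are the coordinates of $\bv$. We have $s_i\,\bv_1\wedge\bv_2=\pm\, z\wedge\bv_i$. All elements of $\CM$ have positive degree in $s$, so $(\BC[s]\otimes\mathfrak b)\cap\CM\subseteq I$. It therefore suffices to show that $B/\mathfrak b$ contains only the types $\tau_k$.

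Modulo $\mathfrak b$, the monomials of degree $k$ in $\bv$ span a quotient of $S^k\otimes\Sym^kJ_0$. By Lemma~\ref{Lem: covariants}, the quadratic expressions in $\bv$ of type $J_0$ or $\BC$ equal polynomials in $c$ and $\bv$ of degree at most one in $\bv$. Now (a) follows from \eqref{Eq: Kostant}, by induction on $k$.

\emph{Proof of} (b). Regard $c$ as a symmetric trilinear form on $\BC^2$, and let $u\in\BC^2$ be an auxiliary variable. Write $\circ$ for the Jordan product. The covariant
\[
 \bigl(\langle u,\bv\rangle\circ\langle u,\bv\rangle,\ \eta\bigr)
\]
is nonzero, since $(X_0\circ X_0)_0$ is not identically zero. By Lemma~\ref{Lem: covariants} it is bilinear in $c$ and $v$. As $S^2$ occurs once in $S^3\otimes S^1$, it is a nonzero multiple of $c(u,u,v)$. Polarizing, $(z\circ\langle u,\bv\rangle,\eta)$ is a nonzero multiple of $c(s,u,v)$. We also have $(z,\eta)=\langle s,v\rangle$.

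Hence $\Hom_{K'}(\tau_k,\overline\CM)$ is a quotient of the sum over $j\ge0$ of the parts of degree $(d+k+j,\,j,\,k)$ in $(s,c,v)$ of
\[
 \BC[s,c,v]\big/\bigl(\langle s,v\rangle,\ c(s,v,\cdot)\bigr).
\]
Substituting one vector variable $e$ for both $s$ and $v$ identifies the part of bidegree $(a,b)$ of $\BC[s,v]/(\langle s,v\rangle)$ with $S^{a+b}$. Since $k\geq1$, it identifies the $j$-th part above with the part $Q_j$ of degree $(d+2k+j,\,j)$ in
\[
 \BC[e,c]\big/\bigl(c(e,e,\cdot)\bigr).
\]

Copies of $\sigma_l$ in $Q_j$ come from $\SL_2$-invariants of $(e,c,u)$ of degree $2l$ in $u$. By the first fundamental theorem, these are spanned by complete contractions. In a contraction that is nonzero in $Q_j$, each of the $j$ copies of $c$ is contracted with at most one $e$. So at least $d+2k$ copies of $e$ are contracted with $u$, and $l\ge\kappa+k$.

If $l=\kappa+k$, then each $c$ is contracted with exactly one $e$ and with no $u$. The contraction is then $\langle e,u\rangle^{2l}$ times an invariant of the binary quadratic form $q=c(e,\cdot,\cdot)$, that is, times a multiple of a power of $\det q$. But $q(e,\cdot)$ vanishes in the quotient, and hence so does $(\det q)\,e$. Only $j=0$ contributes, and it gives $\CH_k$.
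\end{proof}

\subsection{The lift of the trivial $K'$-type}
We next compute $\Hom_{\g,K}(\CN_0,\pi)$. The relation in $\CN_0$ is handled by the following lemma.

\begin{lem}\label{Lem: Euler}
Let $Y$ be a representation of $G$ of finite length. Then
\[
 \dim\Hom_{\g,K}(\CN_0,Y)\geq\chi(Y).
\]
Equality holds if $\kappa=1$, or if $Y$ has no nonzero finite-dimensional quotient.
\end{lem}

\begin{proof}
For $\kappa=1$ this is Proposition~\ref{Prop: reverse types}(2). Otherwise $\Hom_{\g,K}(\CN_0,Y)$ is the kernel of the map
\[
 D:\Hom_K(\sigma_\kappa,Y)\longrightarrow\Hom_K(\sigma_{\kappa-2},Y)
\]
given by the action of $\fp$. This gives the inequality.

Suppose that $D$ is not surjective. Taking transposes, the contragredient $Y^\vee$ contains a copy of $\sigma_{\kappa-2}$ on which the action map kills $\sigma_\kappa\subseteq\fp\otimes\sigma_{\kappa-2}$. Let $Y_1$ be the submodule it generates. Then $\gr Y_1$ is a quotient of the cokernel of
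\[
 \BC[y]\otimes S^{d}\longrightarrow\BC[y]\otimes S^{d-4}.
\]
At a point $y\neq0$, this map is the transpose of multiplication by the quartic $y$, so it is surjective. The cokernel is thus supported at the origin, and $Y_1$ is finite-dimensional. Therefore $Y$ has a nonzero finite-dimensional quotient.
\end{proof}

\begin{prop}\label{Prop: spherical multiplicity}
Let $\pi$ be irreducible with lowest $K$-type $\sigma_l$, where $l\le\kappa$. Then
\[
 \dim\Hom_{\g,K}(\CN_0,\pi)=\max\{\chi(\pi),0\}\le1.
\]
The finite-dimensional representation of highest weight $(a,b)$ has $\chi=1$ if and only if $a,b\ge\kappa-1$.
\end{prop}

\begin{proof}
For $\kappa=1$, Lemma~\ref{Lem: Langlands} gives $\chi(\pi)=1$, and everything follows from Lemma~\ref{Lem: Euler}. Assume $\kappa\geq2$.

Let $Y$ be an infinite-dimensional submodule of $I_\pi$. We claim that $Y$ has no nonzero finite-dimensional quotient. Every nonzero submodule of $Y$ contains $\pi$. So a quotient of $Y$ by a nonzero submodule contains neither $\sigma_0$ nor $\sigma_1$, whereas every nonzero finite-dimensional representation contains one of them. This proves the claim.

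Taking $Y=I_\pi$, Lemma~\ref{Lem: Euler} and \eqref{Eq: chi} give
\[
 \dim\Hom_{\g,K}(\CN_0,\pi)\le\dim\Hom_{\g,K}(\CN_0,I_\pi)=1.
\]
If $\pi$ is infinite-dimensional, Lemma~\ref{Lem: Euler} also shows that the left side equals $\chi(\pi)$.

Now let $\pi$ be finite-dimensional of highest weight $(a,b)$. By the first step of the Bernstein--Gelfand--Gelfand resolution, $\pi=Y_1\cap Y_2$. Here $Y_1,Y_2\subseteq I_\pi$ are induced from finite-dimensional representations of the two maximal parabolic subgroups, of dimensions $a+1$ and $b+1$. The quotients $I_\pi/Y_1$ and $I_\pi/Y_2$ have the $K$-types of $I(a+2,\nu)$ and $I(b+2,\nu)$.

If $a,b\ge\kappa-1$, then $I_\pi/\pi$ contains no $\sigma_j$ with $j\le\kappa$. So $\chi(\pi)=1$, and the Hom space has dimension one. If instead $a\le\kappa-2$, then $\chi(Y_1)=0$ by \eqref{Eq: chi}. The claim and Lemma~\ref{Lem: Euler} give $\Hom_{\g,K}(\CN_0,Y_1)=0$. Hence $\Hom_{\g,K}(\CN_0,\pi)=0$ and $\chi(\pi)\le0$. The case $b\le\kappa-2$ is the same.
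\end{proof}

Finally, we identify the action of $U(\g')^{K'}$ on $\CN_0=\Omega^{K'}$. For $d=8$ this does not follow from Lemma~\ref{Lem: inf char} alone, since $Z(\g')$ does not separate the spherical representations of $G'$.

\begin{prop}\label{Prop: Hecke}
For $n=2,3$, let $p_n'\in U(\g')^{K'}$ act on the spherical vector of $\pi'(0,\lambda)$ by $p_n(\lambda)$, for all $\lambda$. Then $p_n'$ acts on $\CN_0$ as $p_n\in Z(\g)$.
\end{prop}

\begin{proof}
The algebra $U(\g')^{K'}$ acts on $K'$-fixed vectors through its Harish-Chandra image $\BC[p_2',p_3']$. Let $u\in Z(\g')$, and write $u(\Lambda(\lambda))=F(p_2(\lambda),p_3(\lambda))$. By Lemma~\ref{Lem: inf char},
\[
 F(p_2',p_3')=F(p_2,p_3)\quad\text{on }\CN_0.
\]
The Casimir element gives $p_2'=p_2$.

Let $u_n$ be the sum of the $n$-th powers of the weights of $J$. The values of these weights at $\Lambda(\lambda)$ are the $2\lambda_i$ and the $r-\lambda_i$. Here $r$ runs through $\{0,0\}$, $\{0,0,\pm1\}$ or $\{0,0,\pm1,\pm2,\pm3\}$, for $d=2$, $4$ or $8$. Using $p_5=\frac56p_2p_3$, we find
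\[
 u_3(\Lambda(\lambda))=(8-d)\,p_3,\qquad\text{and, for }d=8,\qquad u_5(\Lambda(\lambda))=20\,p_3\,(p_2-14).
\]
So $p_3'=p_3$ for $d=2,4$, while $(p_2-14)(p_3'-p_3)=0$ on $\CN_0$ for $d=8$. We conclude by Proposition~\ref{Prop: reverse types}(4).
\end{proof}

\section{Proof of main theorems}\label{Sec: proofs}

\subsection{Lifts from $G$}

\begin{proof}[Proof of Theorem~\ref{Thm: forward}]
The quotient map sends $\Omega_{\sigma_l}$ onto $\pi_{\sigma_l}\otimes\Theta(\pi)$. So Proposition~\ref{Prop: forward types} provides generators of $\Theta(\pi)$.

Suppose $l\le\kappa$. Then $\Theta(\pi)$ is generated by its $K'$-fixed vectors. By \eqref{Eq: reciprocity} and Proposition~\ref{Prop: spherical multiplicity}, these form a space of dimension $\max\{\chi(\pi),0\}\le1$. Both assertions follow, since $\chi(\pi)=1$ when $\kappa=1$.

Suppose $l>\kappa$, and put $k=l-\kappa$. For $j<k$, the module $\CN_j$ is generated by $K$-types that do not occur in $\pi$. So $\Theta(\pi)$ does not contain $\tau_j$, and it is generated by its $\tau_k$-isotypic part. In the presentation of $\CN_k$, the top generator $\sigma_l$ is the only $K$-type, among generators and relations, that occurs in $\pi$. Therefore
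\begin{equation}\label{Eq: top}
 \Hom_{\g,K}(\CN_k,\pi)\simeq\Hom_K(\sigma_l,\pi),
\end{equation}
which has dimension one. Thus $\Theta(\pi)$ is generated by a $K'$-type of multiplicity one, and again both assertions follow.
\end{proof}

We record a consequence of this proof. If $l\leq\kappa$, then $\theta(\pi)$ is spherical. If $l>\kappa$, then $\theta(\pi)$ contains $\tau_{l-\kappa}$ exactly once, and it contains no $\tau_j$ with $j<l-\kappa$.

\subsection{The explicit correspondence}

\begin{proof}[Proof of Theorem~\ref{Thm: explicit}]
Part (1) follows from Proposition~\ref{Prop: Hecke}.

For (2), put $k=l-\kappa$ and $h=\iota(1,1,-2)$, and let $\lambda$ be the infinitesimal character of $\pi(l,\nu)$. The group $G'$ has one conjugacy class of Cartan subgroups. So $\theta(\pi)$ is the Langlands quotient of a principal series $\Ind(\delta\otimes\iota\mu)$. The $M'$-type $\delta$ occurs in $\tau_k$, and it is nontrivial because $\theta(\pi)$ is not spherical. Identify $\delta$ with its highest weight. By Lemma~\ref{Lem: inf char},
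\[
 \delta+\rho'+\iota\mu=w\Lambda(\lambda)
\]
for some $w$ in the Weyl group of $\g'$.

There are finitely many possible pairs $(\delta,w)$, and $\Lambda(\lambda)-\nu h$ is independent of $\nu$. Comparing $\ft'$-components, we see that $wh\in\iota\fa$ for all but finitely many $\nu$. Assume for now that this holds. Then $wh$ is conjugate to $h$ under the little Weyl group. Replacing $(\delta,\mu)$ by a conjugate, which does not change the composition factors of the principal series, we may assume that $wh=h$.

Thus $w$ lies in the Weyl group of the centralizer of $h$. The derived algebra of this centralizer is $\mathfrak{so}_{d+2}$, with an extra factor $\mathfrak{sl}_2\subseteq\fm'$ when $d=4$. Use standard coordinates $(x_0;x_1,\dots,x_\kappa)$ for $\mathfrak{so}_{d+2}$, with $x_0$ along $\iota\fa$ and $x_i$ along $\varepsilon_i$. In these coordinates $\Lambda(\lambda)$ is
\[
 (\kappa+k-1;\ \kappa-1,\dots,1,0).
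\]
Since $\delta$ is nontrivial, $w$ moves the entry $\kappa+k-1$ to one of the last $\kappa$ places. So the first coordinate of $\delta$ is $\pm k$. All weights of $\tau_k$ have length at most $k$. This forces $\delta=k\varepsilon_1$, or $\delta=\pm k\varepsilon_1$ when $d=2$, and then $\mu_1-\mu_2=\pm(\kappa-1)$. The transposition $(12)\in S_3$ removes the sign ambiguity. As $\theta(\pi)$ contains $\tau_k$, it is the representation stated in the theorem.

It remains to treat the finitely many excluded $\nu$. Both sides of the formula contain $\tau_k$ once. So it suffices to compare the characters by which $U(\g')^{K'}$ acts on the two multiplicity spaces. On the right side, this character is polynomial in $\nu$.

On the left side, an element of $U(\g')^{K'}$ acts as a $\g$-endomorphism of $\CN_k$, and sends the top summand of $P_k$ into $U(\g)P_k$. By \eqref{Eq: top}, its eigenvalue is a fixed finite sum of matrix coefficients of elements of $U(\g)$ on the lowest $K$-type of $I(l,\nu)$. This is also polynomial in $\nu$. The two characters agree for almost all $\nu$, and hence for all $\nu$.
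\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor: unitary}]
The trivial representation occurs only for $\kappa=1$, and then it lifts to the trivial representation. Every other irreducible unitary representation of $G$ is unitarily induced from $\GL_2(\BR)$ \cite{Speh}. Its infinitesimal character is $(\nu+\frac x2,\nu-\frac x2,-2\nu)$ with $\nu$ imaginary. Moreover, $x$ is imaginary, or $0\le x\le1$, or $x=l-1$.

By Theorem~\ref{Thm: explicit}, $\theta(\pi)=\pi'(k,(\nu+\frac{x'}2,\nu-\frac{x'}2,-2\nu))$, where one of the following holds:
\begin{itemize}
\item $k=0$, and $x'$ is imaginary or $0\le x'\le\kappa$;
\item $k\ge1$ and $x'=\kappa-1$.
\end{itemize}
In these ranges, the Langlands constituent $\varrho$ of the principal series of $\Spin(d+1,1)$ with parameters $(k\varepsilon_1,x')$ is unitary \cite{Hirai}. Extend $\varrho$ to the centralizer of $h$ in $G'$, using the unitary character given by $\nu$, and induce unitarily to $G'$. The result is a subquotient of the principal series defining $\theta(\pi)$, and it contains $\tau_k$ by Frobenius reciprocity. So $\theta(\pi)$ is one of its summands.
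\end{proof}

\subsection{Lifts from $G'$}

\begin{proof}[Proof of Theorem~\ref{Thm: reverse}, except for part (3)]
Assume that $\Theta(\pi')\neq0$, and let $T:\Omega\to\Theta(\pi')\otimes\pi'$ be the quotient map. By Proposition~\ref{Prop: forward types}, $\pi'$ contains some $\tau_k$. Take $k$ minimal.

If $k=0$, then $\Theta(\pi')$ is a quotient of the finitely generated module $\CN_0$. It has an infinitesimal character by Proposition~\ref{Prop: Hecke}, so it has finite length.

Let $k\ge1$, and put $l=\kappa+k$. By Proposition~\ref{Prop: forward types}, $\Theta(\pi')$ contains no $\sigma_j$ with $j<l$. Together with Proposition~\ref{Prop: reverse types}(1), this gives
\[
 \Theta(\pi')_{\sigma_l}\otimes\pi'=U(\g')\,T(\CH_k),\qquad
 \Theta(\pi')\otimes\pi'_{\tau_k}=U(\g)\,T(\CH_k).
\]
The second equality shows that $\Theta(\pi')$ is generated by its $\sigma_l$-isotypic part. To bound the multiplicity, we argue as in \cite[Lemma 3.2]{GeW}. The restriction of $T$ to $\CH_k$ is a tensor in $A\otimes A'$, where
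\[
 A=\Hom_K(\sigma_l,\Theta(\pi')),\qquad A'=\Hom_{K'}(\tau_k,\pi').
\]
This tensor lies in $A_0\otimes A'$ for a subspace $A_0\subseteq A$ with $\dim A_0\le\dim A'$. The first equality forces $A_0=A$. Hence $\dim A\le\dim A'<\infty$, and $\Theta(\pi')$ has finite length.

Let $\pi$ be an irreducible quotient of $\Theta(\pi')$. Its lowest $K$-type is $\sigma_l$, and $\pi'=\theta(\pi)$ by Theorem~\ref{Thm: forward}. So $\dim A'=1$, and therefore $\dim A=1$. This proves (2).

For any irreducible $\pi$ and $\pi'$ we have
\[
 \Hom_{\g,K}(\Theta(\pi'),\pi)\simeq\Hom_{\g',K'}(\Theta(\pi),\pi').
\]
By Theorem~\ref{Thm: forward}, this space has dimension one if $\pi'=\theta(\pi)$, and is zero otherwise. This gives the maximal semisimple quotient of $\Theta(\pi')$.

Part (1) now follows from Theorems~\ref{Thm: forward} and \ref{Thm: explicit}, once we know that every $\pi'(0,\lambda)$ occurs. By \eqref{Eq: chi}, a principal series of $G$ with parameter $\lambda$ has a constituent $\pi$ with $\chi(\pi)>0$. Its lowest $K$-type $\sigma_l$ has $l\le\kappa$, so $\theta(\pi)=\pi'(0,\lambda)$.
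\end{proof}

\section{Representations with four theta lifts}\label{Sec: four}

By Theorems~\ref{Thm: forward} and \ref{Thm: explicit}, the irreducible quotients of $\Theta(\pi'(0,\lambda))$ are exactly the irreducible $\pi$ with infinitesimal character $\lambda$ and $\chi(\pi)>0$. We count them under the hypothesis of Theorem~\ref{Thm: reverse}(3).

\begin{proof}[Proof of Theorem~\ref{Thm: reverse}(3)]
The hypothesis says that $\lambda$ is regular, and that no $\pi(l,\nu)$ with $2\le l\le\kappa$ has infinitesimal character $\lambda$. So an irreducible representation with this infinitesimal character has $l\le1$ or $l>\kappa$. In the second case $\chi=0$.

Those with $l\le1$ are the lowest $K$-type constituents of the four principal series with parameter $\lambda$. They are pairwise non-isomorphic, because $\lambda$ is regular. Every other constituent of these principal series has $l\geq2$, hence $\chi=0$. By \eqref{Eq: chi}, each of the four has $\chi=1$.
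\end{proof}

For example, let $\lambda$ be regular and purely imaginary. Then the four irreducible tempered principal series of $\SL_3(\BR)$ with parameter $\lambda$ all lift to the same tempered spherical representation of $G'$.

As a second example, take $G'=E_{6(-26)}$, so that $\kappa=4$. The trivial representation of $G'$ is $\pi'(0,(4,0,-4))$, and Theorem~\ref{Thm: reverse}(3) applies to it. Its full theta lift therefore has four irreducible quotients. One of them is the $64$-dimensional representation of highest weight $(3,3)$, and the other three are infinite-dimensional. By Proposition~\ref{Prop: spherical multiplicity}, no smaller finite-dimensional representation of $\SL_3(\BR)$ occurs in the correspondence. In particular, the trivial representation of $\SL_3(\BR)$ does not occur, whereas in the split group of type $E_8$ its full theta lift has two irreducible quotients \cite{Split}.

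\begin{thebibliography}{HPS96}

\bibitem[AM18]{AM}
T. Arakawa and A. Moreau, \emph{Joseph ideals and lisse minimal $W$-algebras}, J. Inst. Math. Jussieu \textbf{17} (2018), 397--417.

\bibitem[BGS26]{BGS}
P. Baki\'c, W. T. Gan and G. Savin, \emph{$\SL_3$ dual pairs}, arXiv:2610.30479.

\bibitem[BLS25]{BLS}
P. Baki\'c, H. Y. Loke and G. Savin, \emph{Exceptional dual pair correspondences; case of real groups of split rank one}, arXiv:2508.01551.

\bibitem[GS05]{GS}
W. T. Gan and G. Savin, \emph{On minimal representations definitions and properties}, Represent. Theory \textbf{9} (2005), 46--93.

\bibitem[GW26]{GeW}
Z. Geng and K. Wu, \emph{Multiplicity one property for archimedean theta correspondence}, arXiv:2609.26630.

\bibitem[GW96]{GrW}
B. H. Gross and N. R. Wallach, \emph{On quaternionic discrete series representations, and their continuations}, J. Reine Angew. Math. \textbf{481} (1996), 73--123.

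\bibitem[Hir62]{Hirai}
T. Hirai, \emph{On irreducible representations of the Lorentz group of $n$-th order}, Proc. Japan Acad. \textbf{38} (1962), 258--262.

\bibitem[How89]{Howe}
R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem[HPS96]{HPS}
J.-S. Huang, P. Pand\v zi\'c and G. Savin, \emph{New dual pair correspondences}, Duke Math. J. \textbf{82} (1996), 447--471.

\bibitem[Jos98]{Joseph}
A. Joseph, \emph{Orbital varieties of the minimal orbit}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{31} (1998), 17--45.

\bibitem[Li99]{Li}
J.-S. Li, \emph{The correspondences of infinitesimal characters for reductive dual pairs in simple Lie groups}, Duke Math. J. \textbf{97} (1999), 347--377.

\bibitem[Pro76]{Procesi}
C. Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Sav26]{Savin}
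G. Savin, \emph{Long-root $\SL_2$ dual pairs in split exceptional groups: joint compact types and theta correspondence}, arXiv:2611.08716.

\bibitem[Sch78]{Schwarz}
G. W. Schwarz, \emph{Representations of simple Lie groups with regular rings of invariants}, Invent. Math. \textbf{49} (1978), 167--191.

\bibitem[Spe81]{Speh}
B. Speh, \emph{The unitary dual of $\GL(3,\BR)$ and $\GL(4,\BR)$}, Math. Ann. \textbf{258} (1981), 113--133.

\bibitem[Spl26]{Split}
\emph{Howe duality for the split real $\SL_3$ pairs in $E_6$, $E_7$ and $E_8$}, preprint, arXiv:2612.49482.

\bibitem[Vog81]{Vogan}
D. A. Vogan, Jr., \emph{Representations of real reductive Lie groups}, Progress in Mathematics 15, Birkh\"auser, 1981.

\end{thebibliography}

\end{document}
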